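\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{PROOF}[1]
 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{\ref{#1}}$}}
 {\end{proof}}

\newcommand{\gk}{\mathfrak{k}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\lk}{\leq_{\gk}}
\newcommand{\lD}{\leq_{\bfD}}
\newcommand{\firm}{\trianglelefteq}
\newcommand{\seq}[1]{{}^{\omega>}#1}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\LST}{LST}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}

\title[Amalgamation from categoricity]{Amalgamation from categoricity and a measurable cardinal: a short proof}
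\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be measurable and let $\gk$ be an abstract elementary class with $\LST(\gk)<\kappa$, or merely one which is preserved by ultrapowers modulo a $\kappa$-complete non-principal ultrafilter on $\kappa$. Kolman and Shelah proved that if $\gk$ is categorical in some $\lambda>\chi=\kappa+\LST(\gk)$, then its models of cardinality in $[\chi,\lambda)$ have the amalgamation property. We give a short proof, for regular and singular $\lambda$. The main step shows that every model of cardinality at most $\lambda$ can be freely used in amalgamation problems over almost all of its submodels: it amalgamates with every extension of such a submodel. This replaces the induction on cardinals and the combinatorics at successors of singulars in the original proof.
\end{abstract}

\maketitle
\setcounter{section}{-1}

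\section*{Annotated Content}

\noindent\S0 \quad Introduction.

\smallskip
\noindent\S1 \quad Preliminaries.
\begin{quote}
[We fix the framework and state the three standard facts that are quoted.]
\end{quote}

\noindent\S2 \quad Firm submodels.
\begin{quote}
[$M$ is firm in $N$ if $N$ amalgamates with every extension of $M$. Ultrapowers and Ehrenfeucht--Mostowski models supply examples.]
\end{quote}

\noindent\S3 \quad Almost all submodels are firm.
\begin{quote}
[Every model of cardinality $\leq\lambda$ carries a finitary closure operation whose values are firm submodels (Theorem \ref{closure}).]
\end{quote}

\noindent\S4 \quad Universal extensions and limit models.
\begin{quote}
[Amalgamation bases have universal extensions, they are dense, and limit models are among them.]
\end{quote}

\noindent\S5 \quad The amalgamation property for $\gk_{[\chi,\lambda)}$.
\begin{quote}
[Every small model is firm in some amalgamation base, hence is one itself.]
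\end{quote}

\section{Introduction}

Our purpose is to give a short proof of the following theorem of Kolman and Shelah \cite[Theorem 1.19]{KS24}.

\begin{theorem}\label{main}
Let $\kappa$ be a measurable cardinal and $\bfD$ a $\kappa$-complete non-principal ultrafilter on $\kappa$. Let $\gk$ be an AEC such that $\LST(\gk)<\kappa$, or just such that $\gk$ is $\bfD$-compact (Definition \ref{compact}). If $\gk$ is categorical in some $\lambda>\chi=\kappa+\LST(\gk)$, then $\gk_{[\chi,\lambda)}$ has the amalgamation property.
\end{theorem}

The first version of the theorem \cite{KS96} dealt with theories in $\bbL_{\kappa,\aleph_0}$. It is recovered here as Corollary \ref{theories}.

The background is the search for analogues of Morley's theorem \cite{Mo65} beyond first-order logic, where amalgamation can no longer be had from compactness. Makkai and Shelah \cite{MS90} derived it from categoricity for theories in $\bbL_{\kappa,\aleph_0}$ with $\kappa$ strongly compact, and Boney \cite{Bo14} carried this over to AECs. Theorem \ref{main} needs only a measurable cardinal, and in this form it is applied by Shelah and Vasey \cite{SV}. Without large cardinals, Shelah and Villaveces \cite{ShVi99} obtained density of amalgamation bases from diamond-like principles. A recent preprint \cite{OAI26} presents a proof in ZFC of the eventual categoricity conjecture. It concerns cardinals above an unspecified threshold, whereas in Theorem \ref{main} every $\lambda>\chi$ is allowed.

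The only earlier proof of Theorem \ref{main} known to us is that of \cite{KS96,KS24}, and most of its length is due to singular $\lambda$. In both that proof and ours, one must show that each small subset of the model of cardinality $\lambda$ lies in a small amalgamation base inside that model. Kolman and Shelah do this by an induction on all cardinals up to $\lambda$. It rests on a theory of models saturated along a sequence of cardinals, which in turn uses square-like sequences on successors of singular cardinals \cite[4.4, 4.11, 4.12, 5.3]{KS24}.

We avoid all of this by means of Theorem \ref{closure}: in \emph{every} model of cardinality at most $\lambda$, almost all submodels are firm. A firm submodel of an amalgamation base is an amalgamation base. So each base automatically contains many bases of each smaller cardinality, and there is nothing to arrange by induction. We also work with firmness itself, in place of the ``nice'' embeddings into limit ultrapowers which imply it. As a result only the ordinary ultrapower by $\bfD$ occurs, and weakly universal models are not needed.

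Several ingredients are taken from \cite{KS24}, and all of them are proved here in the form required. Claim \ref{basic}(1) and (4) correspond to 2.1 and 3.15 there. Claims \ref{EMpower} and \ref{blocks} correspond to 2.5 and 2.8, with the same linear order. Theorem \ref{closure} is a common generalization, for firmness, of 2.11(2), which treats the model of cardinality $\lambda$, and of 3.1, which treats chains of length $\theta^+$; its proof develops the idea of the latter. Section \ref{s4} is a shortened form of 3.4, 3.10--3.13 and 4.2. The use made there of the lexicographic order on finite sequences is credited in \cite{KS24} to Laver and Shelah. What is new is Theorem \ref{closure} for arbitrary models and the argument of \S\ref{s5} which it makes possible.

\section{Preliminaries}

\subsection*{1A. AECs and ultrapowers}

An \emph{abstract elementary class} (AEC) $\gk=(K,\lk)$ consists of a class $K$ of structures in a finitary vocabulary $\tau$ and a partial order $\lk$ on $K$ which implies the substructure relation. Both are invariant under isomorphism, and the following axioms hold.
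\begin{itemize}
\item \emph{Chains:} the union of a $\lk$-chain is in $K$, is a $\lk$-extension of each member, and is $\lk N$ whenever all members are.
\item \emph{Coherence:} if $M_0\subseteq M_1$ and $M_0,M_1\lk N$, then $M_0\lk M_1$.
\item \emph{L\"owenheim--Skolem:} for some least cardinal $\LST(\gk)\geq|\tau|+\aleph_0$, every subset $A$ of any $N\in K$ lies in some $M\lk N$ with $\|M\|\leq|A|+\LST(\gk)$.
\end{itemize}

\begin{fact}[{\cite[Ch.~4]{Ba09}}]\label{directed}
The chain axiom holds for all $\lk$-directed families.
\end{fact}

\begin{notation}
Extensions and chains are meant in the sense of $\lk$. An \emph{embedding} $f\colon M\to N$ is an isomorphism onto some $f(M)\lk N$. It is \emph{over} $M_0$ if it is the identity on $M_0$. We write $K_\theta$ and $K_{[\chi,\lambda)}$ for the members of $K$ of the indicated cardinalities. The \emph{amalgamation property} for $\gk_{[\chi,\lambda)}$ says: if $M\lk N$ and $M\lk P$ are all in $K_{[\chi,\lambda)}$, then $N$ embeds over $M$ into some extension $Q\in K_{[\chi,\lambda)}$ of $P$.

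For a structure or linear order $M$, let $M^*=M^\kappa/\bfD$. Its elements are written $[x_\alpha]$, and $d_M\colon M\to M^*$ is the diagonal map. If $M\subseteq N$ we regard $M^*$ as a substructure of $N^*$.
\end{notation}

\begin{definition}[{\cite[1.41]{KS24}}]\label{compact}
$\gk$ is \emph{$\bfD$-compact} if for all $M\lk N$ in $K$:
\begin{itemize}
\item[(a)] $M^*\in K$;
\item[(b)] $d_M$ is an embedding;
\item[(c)] $M^*\lk N^*$.
\end{itemize}
(The definition in \cite{KS24} also asks for a model of cardinality $\geq\kappa$, which categoricity in $\lambda$ provides.)
\end{definition}

\begin{fact}[{\cite[Theorem 4.3]{Bo14}}]\label{los}
$\gk$ is $\bfD$-compact if $\LST(\gk)<\kappa$. It is also $\bfD$-compact if it is the class of models of a theory in a fragment $\mathcal F$ of $\bbL_{\kappa,\aleph_0}$, ordered by $\prec_{\mathcal F}$.
\end{fact}

The second statement is \L o\'s's theorem for $\bbL_{\kappa,\aleph_0}$, and the first reduces to that theorem through Shelah's presentation theorem. So the following covers both cases of Theorem \ref{main}. It is assumed from now on.

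\begin{hypothesis}\label{hyp}
$\gk$ is a $\bfD$-compact AEC, categorical in $\lambda>\chi=\kappa+\LST(\gk)$. A \emph{model} is a member of $K$ of cardinality $\geq\chi$, and $\theta$ denotes a cardinal in $[\chi,\lambda)$.
\end{hypothesis}

\begin{definition}
$M\lD N$ means that $M\lk N$ and $d_M$ extends to an embedding $N\to M^*$.
\end{definition}

\begin{claim}\label{tower}
For every model $L$ and cardinal $\mu\geq\|L\|$ there is a strictly increasing continuous chain $\langle C_\alpha:\alpha\leq\mu\rangle$ such that $C_0=L$, $C_\alpha\lD C_{\alpha+1}$ and $\|C_\mu\|=\mu$.
\end{claim}

\begin{PROOF}{tower}
An injection $\kappa\to C_\alpha$ represents an element of $C_\alpha^*$ outside the diagonal. Let $C_{\alpha+1}$ be a copy of a $\lk$-submodel of $C_\alpha^*$ of cardinality $\|C_\alpha\|$ which contains the diagonal and this element.
\end{PROOF}

\subsection*{1B. Ehrenfeucht--Mostowski models}

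By Claim \ref{tower} there are arbitrarily large models, so the following applies.

\begin{fact}[{\cite[Ch.~8]{Ba09}}]\label{EM}
There is a functor $E$ from linear orders and order embeddings to models and embeddings such that, regarding $E(I)$ as a submodel of $E(J)$ when $I\subseteq J$,
\[
\|E(I)\|=\chi+|I|\qquad\text{and}\qquad E(I)=\bigcup\{E(u):u\subseteq I\text{ finite}\}.
\]
\end{fact}

In the usual notation $E(I)=\EM_\tau(\chi+I,\Phi)$, where $\Phi$ is a template for $\gk$ with vocabulary of cardinality $\leq\LST(\gk)$. The summand $\chi$ only serves to make every $E(I)$ a model in our sense.

\section{Firm submodels}

\begin{definition}\label{deffirm}
(1) $M$ is \emph{firm in} $N$, written $M\firm N$, if $M\lk N$ and for every extension $P$ of $M$, of any cardinality, $N$ embeds over $M$ into some extension $Q$ of $P$.

(2) A model $M$ is a \emph{base} if $M\firm N$ for every extension $N$ of $M$ with $\|N\|=\|M\|$.
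\end{definition}

In (1) we can always take $\|Q\|=\|N\|+\|P\|$. Equivalently, $M\firm N$ says that every embedding $M\to P$ extends to an embedding of $N$ into an extension of $P$.

\begin{claim}\label{basic}
(1) If $M\lD N$, then $M\firm N$.

(2) $\firm$ is transitive. If $\langle M_i:i\leq\delta\rangle$ is a continuous chain and $M_i\firm M_{i+1}$ for all $i<\delta$, then $M_0\firm M_\delta$.

(3) If $M\lk N\lk N'$ and $M\firm N'$, then $M\firm N$.

(4) If $M\firm L$ and $L$ is a base, then $M\firm N$ for every extension $N$ of $M$ with $\|N\|\leq\|L\|$. In particular $M$ is a base.
\end{claim}

\begin{PROOF}{basic}
(1) Let $M\lk P$. Since $M^*\lk P^*$, we have an embedding $N\to P^*$ which agrees with $d_P$ on $M$. Identify $P$ with $d_P(P)$.

(2) Extend a given embedding of $M_0$ one step at a time, enlarging the target. At limits take the union of the embeddings and the union of the targets.

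(3) Restrict the embedding of $N'$ to $N$.

(4) Embed $L$ over $M$ into an extension $Q$ of $N$ with $\|Q\|=\|L\|$, and let $L'$ be the image. Then $M\firm L'$, and $L'\firm Q$ because $L'$ is a base. So $M\firm Q$ by (2), and $M\firm N$ by (3).
\end{PROOF}

In the next claim a linear order $I$ is identified with its diagonal copy in $I^*$.

\begin{claim}\label{EMpower}
If $I\subseteq J$ are linear orders and $J$ embeds into $I^*$ over $I$, then $E(I)\lD E(J)$.
\end{claim}

\begin{PROOF}{EMpower}
It suffices to treat $J=I^*$. For $t\in I^*$ fix a representative $\hat t\colon\kappa\to I$, constant if $t\in I$. Let $u\subseteq I^*$ be finite. For $\bfD$-almost all $\alpha$ the map $e_{u,\alpha}\colon t\mapsto\hat t(\alpha)$ is an order embedding of $u$ into $I$, so we may define
\[
\iota_u\colon E(u)^*\to E(I)^*,\qquad [x_\alpha]\mapsto[E(e_{u,\alpha})(x_\alpha)].
\]
By \L o\'s's theorem for atomic formulas, $\iota_u$ is an isomorphism onto a substructure $R_u$ of $E(I)^*$. If $u\subseteq v$, then $\iota_v$ extends $\iota_u$ and $E(u)^*\lk E(v)^*$. Thus the $R_u$ form a $\lk$-directed family.

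The union of this family is $E(I)^*$. Indeed, given $[y_\alpha]$, choose finite sets $w_\alpha\subseteq I$ with $y_\alpha\in E(w_\alpha)$. By countable completeness almost all $w_\alpha$ have the same size $n$. For $k<n$ let $t_k\in I^*$ be represented by the function sending $\alpha$ to the $k$-th element of $w_\alpha$, and let $u=\{t_k:k<n\}$. For almost all $\alpha$, $e_{u,\alpha}$ maps $u$ onto $w_\alpha$. Hence $[y_\alpha]\in R_u$.

By Fact \ref{directed} it follows that $R_u\lk E(I)^*$. So the maps $\iota_u\circ d_{E(u)}$ are embeddings. They are compatible, so their union is an embedding $E(I^*)\to E(I)^*$, again by Fact \ref{directed}. For $u\subseteq I$ each $e_{u,\alpha}$ is the inclusion, so this embedding extends $d_{E(I)}$.
\end{PROOF}

For $S\subseteq\lambda+1$ let $I_S$ be the set $S\times\kappa$, ordered by
\[
(\alpha,\xi)<(\beta,\zeta)\iff\alpha<\beta\ \text{ or }\ (\alpha=\beta\text{ and }\xi>\zeta).
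\]

\begin{claim}\label{blocks}
If $\lambda\in S\subseteq\lambda+1$, then $E(I_S)\firm E(I_{\lambda+1})$.
\end{claim}

\begin{PROOF}{blocks}
Let $J_\alpha=I_{S\cup\alpha}$ for $\alpha\leq\lambda$. The models $E(J_\alpha)$ form a continuous chain from $E(I_S)$ to $E(I_{\lambda+1})$. By Claims \ref{basic} and \ref{EMpower} it is enough to embed $J_{\alpha+1}$ into $J_\alpha^*$ over $J_\alpha$.

If $\alpha\in S$ the two orders are equal. Otherwise let $\beta$ be the least member of $S$ above $\alpha$, and send $(\alpha,\xi)$ to the class of the function $\eta\mapsto(\beta,\eta+\xi)$. This preserves the order among the new points. The image of $(\alpha,\xi)$ lies above the points of $J_\alpha$ with first coordinate $<\beta$, and these are exactly the points of $J_\alpha$ below $(\alpha,\xi)$. It lies below all the others, since for each $\zeta<\kappa$ we have $\eta+\xi>\zeta$ for almost all $\eta$.
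\end{PROOF}

\section{Almost all submodels are firm}

\begin{theorem}\label{closure}
Let $L$ be a model with $\|L\|\leq\lambda$. We can assign to each $A\subseteq L$ a model $\cl(A)$ such that:
\begin{itemize}
\item[(a)] $A\subseteq\cl(A)\firm L$;
\item[(b)] $\|\cl(A)\|=\chi+|A|$;
\item[(c)] $\cl(A)=\bigcup\{\cl(u):u\subseteq A\text{ finite}\}$.
\end{itemize}
\end{theorem}

\begin{PROOF}{closure}
Take $\langle C_\alpha:\alpha\leq\lambda\rangle$ from Claim \ref{tower} with $C_0=L$, and let $h_\alpha\colon C_{\alpha+1}\to C_\alpha^*$ witness $C_\alpha\lD C_{\alpha+1}$. By categoricity we may identify $C=C_\lambda$ with $E(I_{\lambda+1})$. We look at subsets of $C$ which respect both descriptions of $C$.

For $x\in C$ choose a finite $S_x\subseteq\lambda+1$ with $x\in E(I_{S_x})$. For finite $u\subseteq C$ let $S_u=\{\lambda\}\cup\bigcup_{x\in u}S_x$, and let $r(u)$ be the least $\alpha$ with $u\subseteq C_\alpha$. By induction on $|u|$ choose $N_u\lk C_{r(u)}$ of cardinality $\chi$ such that:
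\begin{itemize}
\item[(i)] $u\subseteq N_u$, and $N_v\subseteq N_u$ for all $v\subseteq u$;
\item[(ii)] if $u=\{x\}$ and $r(u)=\alpha+1$, then $N_u$ contains the range of some function $\kappa\to C_\alpha$ representing $h_\alpha(x)$.
\end{itemize}
Call $Z\subseteq C$ \emph{closed} if $N_u\cup E(I_{S_u})\subseteq Z$ for every finite $u\subseteq Z$. For closed $Z$ we prove two statements.

\smallskip
$(*)_1$\quad $Z\firm C$.

[Why? Let $S=\bigcup\{S_u:u\subseteq Z\text{ finite}\}$. Then $\lambda\in S$ and $Z=E(I_S)$, so Claim \ref{blocks} applies.]

\smallskip
$(*)_2$\quad $Z\cap L\firm Z$.

[Why? Let $Z_\alpha=Z\cap C_\alpha$. This is the directed union of the $N_u$ for finite $u\subseteq Z_\alpha$, so $Z_\alpha\lk C_\alpha$. By coherence $\langle Z_\alpha:\alpha\leq\lambda\rangle$ is a continuous chain, and it runs from $Z\cap L$ to $Z$. The map $h_\alpha$ sends $Z_{\alpha+1}$ into $Z_\alpha^*$: on $Z_\alpha$ it is the diagonal map, and for the other elements we use (ii). Both $h_\alpha(Z_{\alpha+1})$ and $Z_\alpha^*$ are $\lk C_\alpha^*$, so coherence gives $h_\alpha(Z_{\alpha+1})\lk Z_\alpha^*$. Hence $Z_\alpha\lD Z_{\alpha+1}$, and Claim \ref{basic}(1),(2) applies.]

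\smallskip
Therefore $Z\cap L\firm C$. Since $Z\cap L\lk L\lk C$, we get $Z\cap L\firm L$. Now let $\cl(A)=Z\cap L$, where $Z$ is the least closed set containing $A$. We have just proved (a). Clauses (b) and (c) hold because $N_\emptyset\subseteq\cl(A)$, and closing a set adds at most $\chi$ elements for each finite subset.
\end{PROOF}

\begin{corollary}\label{reflect}
(1) If $L$ is a base and $\theta\leq\|L\|\leq\lambda$, then every subset of $L$ of cardinality $\leq\theta$ is contained in a base $M\lk L$ of cardinality $\theta$.

(2) If $\langle M_\alpha:\alpha<\theta^+\rangle$ is a continuous chain in $K_\theta$, then $M_\alpha\firm M_{\alpha+1}$ for all $\alpha$ in a club of $\theta^+$.
\end{corollary}

\begin{PROOF}{reflect}
(1) Use Theorem \ref{closure} and Claim \ref{basic}(4).

(2) Apply Theorem \ref{closure} to the union $L$ of the chain, whose cardinality is at most $\theta^+\leq\lambda$. The limit ordinals $\alpha$ such that $\cl(M_\beta)\subseteq M_\alpha$ for all $\beta<\alpha$ form a club. For these, $M_\alpha=\cl(M_\alpha)\firm L$, so $M_\alpha\firm M_{\alpha+1}$.
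\end{PROOF}

\section{Universal extensions and limit models}\label{s4}

\begin{definition}
$N$ is \emph{universal over} $M$ if $M\lk N$, $\|M\|=\|N\|$, and every extension of $M$ of this cardinality embeds into $N$ over $M$.
\end{definition}

Any extension of such an $N$ of the same cardinality is again universal over $M$.

\begin{claim}\label{local}
Let $M\lk C$ with $M\in K_\theta$ and $C\in K_\lambda$. There is $M'\in K_\theta$ with $M\lk M'\lk C$ such that every $N\in K_\theta$ with $M\lk N\lk C$ embeds into $M'$ over $M$.
\end{claim}

\begin{PROOF}{local}
For finite sequences of ordinals, write $\eta\ll\nu$ if they differ at some place where both are defined, and $\eta$ is smaller at the first such place. In the lexicographic order, $\eta$ precedes $\nu$ when $\eta\ll\nu$ or $\eta$ is a proper initial segment of $\nu$.

\smallskip
$(*)$\quad Every well-order $B$ of cardinality $\leq\theta$ has a map $c\colon B\to\seq{\theta}$ such that $\beta<\gamma$ implies $c(\beta)\ll c(\gamma)$.

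[Why? Induct on the order type. If $|B|>1$, write $B$ as an ordered sum $\sum_{i<\delta}B_i$ of orders of smaller type, with $\delta\leq\theta$. Put $c(\beta)=\langle i\rangle\cat c_i(\beta)$ for $\beta\in B_i$, where $c_i$ works for $B_i$.]

\smallskip
By categoricity assume $C=E(\seq{\lambda})$, with the lexicographic order. Choose $A\subseteq\lambda$ of cardinality $\theta$ with $M\subseteq E(\seq{A})$. For $\beta\in\lambda\setminus A$ let $\beta^-=\sup\{a+1:a\in A\cap\beta\}$. The set
\[
A'=A\cup\theta\cup\{\beta^-:\beta\in\lambda\setminus A\}
\]
has cardinality $\theta$. Let $M'=E(\seq{A'})$.

Given $N$, choose $B$ of cardinality $\theta$ with $A\subseteq B\subseteq\lambda$ and $N\subseteq E(\seq{B})$, and take $c$ from $(*)$. Define $e(\beta)=\langle\beta\rangle$ for $\beta\in A$, and $e(\beta)=\langle\beta^-\rangle\cat c(\beta)$ for $\beta\in B\setminus A$. Then $\beta<\gamma$ implies $e(\beta)\ll e(\gamma)$. Hence
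\[
\langle\beta_0,\dots,\beta_{n-1}\rangle\mapsto e(\beta_0)\cat\cdots\cat e(\beta_{n-1})
\]
is an order embedding of $\seq{B}$ into $\seq{A'}$ which is the identity on $\seq{A}$. Applying $E$ and restricting to $N$ gives the required embedding.
\end{PROOF}

\begin{claim}\label{universal}
Every base $M\in K_\theta$ has a universal extension.
\end{claim}

\begin{PROOF}{universal}
Build a continuous chain $\langle C_i:i\leq\theta^+\rangle$ in $K_\lambda$ with $M\lk C_0$, as follows. If some extension of $M$ in $K_\theta$ does not embed into $C_i$ over $M$, choose one and call it $P_i$. As $M\firm P_i$, we can then choose $C_{i+1}$ so that $P_i$ embeds into it over $M$. If there is no such extension, let $C_{i+1}=C_i$.

Apply Claim \ref{local} to $M\lk C_{\theta^+}$ to get $M'$. Then $M'\lk C_i$ for some $i<\theta^+$. If $P_i$ were defined, it would embed over $M$ into $C_{\theta^+}$, hence into $M'$, hence into $C_i$, contrary to its choice. So every extension of $M$ in $K_\theta$ embeds over $M$ into $C_i$, and therefore into $M'$.
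\end{PROOF}

\begin{theorem}\label{limit}
(1) Every $N_0\in K_\theta$ has an extension in $K_\theta$ which is a base.

(2) Let $\delta<\theta^+$ be a limit ordinal, and let $\langle N_i:i\leq\delta\rangle$ be a continuous chain in $K_\theta$ with each $N_{i+1}$ universal over $N_i$. Then $N_\delta$ is a base.
\end{theorem}

\begin{PROOF}{limit}
Build a continuous chain $\langle M_\alpha:\alpha<\theta^+\rangle$ in $K_\theta$ with $M_0=N_0$. If $M_\alpha$ is a base, let $M_{\alpha+1}$ be universal over it, by Claim \ref{universal}. If it is not, let $M_{\alpha+1}$ be an extension in which $M_\alpha$ is not firm. By Corollary \ref{reflect}(2), the first case occurs at all points of a club $\{\alpha_i:i<\theta^+\}$, listed in increasing order. So the models $N_i'=M_{\alpha_i}$ form a continuous chain of bases extending $N_0$, and $N'_{i+1}$ is universal over $N_i'$. This proves (1).

For (2) it suffices to show that $N_\delta\cong N'_\delta$, which is the usual back-and-forth. We choose an increasing continuous sequence of embeddings $f_i\colon N_i\to N_i'$ for even $i\leq\delta$, starting with the inclusion $f_0$. Given $f_i$, universality of $N_{i+1}$ over $N_i$ yields an embedding $g\colon N'_{i+1}\to N_{i+1}$ with $gf_i=\mathrm{id}$. Universality of $N'_{i+2}$ over $N'_{i+1}$ then yields $f_{i+2}\colon N_{i+2}\to N'_{i+2}$ with $f_{i+2}g=\mathrm{id}$. Thus $f_{i+2}$ extends $f_i$ and its range contains $N'_{i+1}$. Hence $f_\delta$ is onto $N'_\delta$.
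\end{PROOF}

\section{The amalgamation property for $\gk_{[\chi,\lambda)}$}\label{s5}

\begin{theorem}\label{final}
If $M\lk N$ are in $K_{[\chi,\lambda)}$, then $M\firm N$.
\end{theorem}

\begin{PROOF}{final}
Let $\theta=\|N\|$ and $\sigma=\cf(\lambda)$. Fix cardinals $\mu_i\in[\theta,\lambda)$, for $i<\sigma$, whose sum is $\lambda$. Choose a strictly increasing chain $\langle C_i:i<\sigma\rangle$, not necessarily continuous, such that:
\begin{itemize}
\item[(a)] $C_i$ is a base and $\mu_i\leq\|C_i\|<\lambda$;
\item[(b)] $C_{i+1}$ extends a model which is universal over $C_i$.
\end{itemize}
This is possible by Claims \ref{tower} and \ref{universal} and Theorem \ref{limit}(1), since a union of fewer than $\sigma$ sets of cardinality $<\lambda$ has cardinality $<\lambda$.

The union $C$ of the chain has cardinality $\lambda$. By Claims \ref{tower} and \ref{basic}(1),(2), $M$ is firm in some model of cardinality $\lambda$. By categoricity we may replace the chain by an isomorphic copy and assume $M\firm C$. It now suffices to prove:

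\smallskip
$\boxplus$\quad there is a base $L$ with $M\lk L\lk C$ and $\|L\|\geq\theta$.

\smallskip
\noindent For then $M\firm L$ by Claim \ref{basic}(3), and $M\firm N$ by Claim \ref{basic}(4).

\smallskip
\underline{Case 1}: $\sigma>\theta$. Then $M\subseteq C_i$ for some $i$, and we take $L=C_i$.

\smallskip
\underline{Case 2}: $\sigma\leq\theta$. We choose a continuous chain $\langle L_i:i\leq\sigma\rangle$ of bases in $K_\theta$ such that, for $i<\sigma$:
\begin{itemize}
\item[($\alpha$)] $L_i\lk C_i$;
\item[($\beta$)] $L_{i+1}$ is universal over $L_i$ and contains $M\cap C_i$.
\end{itemize}
Corollary \ref{reflect}(1) gives $L_0$. At a limit $i\leq\sigma$, the union of the earlier models is a base by Theorem \ref{limit}(2).

Given $L_i$, let $P$ be universal over it, by Claim \ref{universal}. As $L_i\firm P$, the model $P$ embeds over $L_i$ into an extension of $C_i$ of cardinality $\|C_i\|$. By (b) it therefore embeds over $L_i$ into $C_{i+1}$. By Corollary \ref{reflect}(1) there is a base $L_{i+1}\lk C_{i+1}$ of cardinality $\theta$ containing both the image of $P$ and $M\cap C_i$. It satisfies ($\beta$).

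Finally $M\subseteq L_\sigma\lk C$, so $L=L_\sigma$ is as required in $\boxplus$.
\end{PROOF}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{los}, Hypothesis \ref{hyp} holds. Let $M\lk N$ and $M\lk P$ be in $K_{[\chi,\lambda)}$. By Theorem \ref{final}, $N$ embeds over $M$ into an extension $Q$ of $P$, and we may take $\|Q\|=\|N\|+\|P\|<\lambda$.
\end{proof}

\begin{corollary}\label{theories}
Let $\kappa$ be measurable, and let $T$ be a theory in a fragment $\mathcal F$ of $\bbL_{\kappa,\aleph_0}$ with $|\mathcal F|\leq\kappa+|T|$. If $T$ is categorical in $\lambda>\kappa+|T|$, then the models of $T$ of cardinality in $[\kappa+|T|,\lambda)$ have the amalgamation property for $\mathcal F$-elementary embeddings.
\end{corollary}

\begin{PROOF}{theories}
The models of $T$ under $\prec_{\mathcal F}$ form an AEC with L\"owenheim--Skolem number at most $\kappa+|T|$. It is $\bfD$-compact by Fact \ref{los}, so Theorem \ref{main} applies.
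\end{PROOF}

\end{document}
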